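\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\Th{\Theta}
\def\l{\lambda}
\def\p{\partial}
\def\eps{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\res}{\mathop{\mathrm{res}}}
\renewcommand{\d}{\mathrm{d}}
\newtheorem{theorem}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Tau-function of the Dunajski hierarchy:\\
Hirota equations and the general analytic solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dunajski hierarchy is shown to be equivalent to one identity for the
second derivatives of a single function, its tau-function. The identity
contains the Hirota equations of the dispersionless KP and second heavenly
hierarchies as special cases. For arbitrary convergent Cauchy data the
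nonlinear Riemann problem of the dressing method is solved locally in all the
times at once, and the tau-function is expressed by a contour integral. Every
holomorphic germ of a solution of the Dunajski equation, or of any finite part
of the hierarchy, extends to the whole hierarchy and is given by this integral.
\end{abstract}

\section{Dunajski equation and its hierarchy}

By a theorem of Dunajski \cite{Dun}, anti-self-dual metrics of signature (2,2)
with a parallel real spinor are locally described by a potential $\Th$
satisfying
\begin{gather}
\Th_{wx}+\Th_{zy}+\Th_{xx}\Th_{yy}-\Th_{xy}^2=f,
\label{D1}\\
f_{xw}+f_{yz}+\Th_{yy}f_{xx}+\Th_{xx}f_{yy}-2\Th_{xy}f_{xy}=0.
\label{D2}
\end{gather}
The case $f=0$ is the second heavenly equation of Pleba\'nski \cite{Pleb}.

Bogdanov, Dryuma and Manakov \cite{BDM} included this system in a hierarchy
with times $t^a_n$, $a=1,2$, $n\ge0$, where $x=t^1_0$, $y=t^2_0$, $z=-t^1_1$,
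$w=t^2_1$. Its unknowns are three series
\be
\Psi^0=\l+\sum_{n\ge1}\Psi^0_n\l^{-n},\qquad
\Psi^a=t^a(\Psi^0)+\sum_{n\ge1}\Psi^a_n(\Psi^0)^{-n},
\label{series}
\ee
where $t^a(k)=\sum_{n\ge0}t^a_nk^n$. They are subject to the relation
\be
\Omega_-=0,\qquad \Omega=\d\Psi^0\wedge\d\Psi^1\wedge\d\Psi^2.
\label{gen}
\ee
Here $\d$ acts on $\l$ and on the times, and the subscripts $-$ and $+$ select
the negative and the nonnegative powers of $\l$. It is proved in \cite{BDM}
that (\ref{gen}) is equivalent to a system of commuting Lax-Sato flows together
with the condition $\det J=1$, where $J$ is the Jacobian matrix of
$\mathbf\Psi=(\Psi^0,\Psi^1,\Psi^2)$ in $(\l,x,y)$. For $\Th_y=\Psi^1_1$,
$\Th_x=-\Psi^2_1$, $f=\Psi^0_1$ the first two flows are
\be
\begin{aligned}
(\p_w-\Th_{xy}\p_y+\Th_{yy}\p_x-\l\p_y+f_y\p_\l)\mathbf\Psi&=0,\\
(\p_z+\Th_{xx}\p_y-\Th_{xy}\p_x+\l\p_x-f_x\p_\l)\mathbf\Psi&=0,
\end{aligned}
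\label{Lax}
\ee
and the $\p_\l$-component of their commutator gives (\ref{D2}). The same paper
obtains solutions from a volume-preserving Riemann problem of the kind used by
Takasaki \cite{T92}, assuming that this problem is uniquely solvable.

The hierarchy has since been extended to any number of components \cite{B09}.
Its reductions \cite{B11,B25}, its Orlov-Schulman symmetries \cite{B26} and a
formal inverse spectral transform \cite{YS} have been studied. The unreduced
version is related to general anti-self-dual conformal structures \cite{DFK}
and to involutive scroll structures \cite{FK}. A description by one function of
all the times is known in two degenerate cases. These are the second heavenly
hierarchy, $\Psi^0=\l$ \cite{T89,T90,BK05}, and the dispersionless KP
hierarchy, $\Psi^2=y$ \cite{TT,Teo}. To our knowledge, no such description has
been given for (\ref{gen}) itself.

We prove three results. First, the potential $\Th$ extends to a function of all
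the times which determines the three series (\ref{series}), and (\ref{gen}) is
equivalent to one algebraic identity for the Hessian of this function
(Propositions \ref{Ptau} and \ref{Ppentad}). Second, the Riemann problem
attached to any convergent Cauchy data has a locally unique solution, and $\Th$
is a contour integral of this solution (Propositions \ref{Paction} and
\ref{PCauchy}). Third, every formal or holomorphic solution of (\ref{D1}),
(\ref{D2}), or of any finite part of the hierarchy, extends to a solution of
the same class of the whole hierarchy (Proposition \ref{Pext}). The results
concern formal series and holomorphic germs. Smooth non-analytic solutions and
global questions are not considered.

\section{Tau-function and Hirota equations}

We define $\Th$ as is done for the heavenly hierarchy in \cite{T90,BK05}, but
with $\Psi^0$ in the place of the spectral variable. Following \cite{BK05}, we
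call $\Th$ itself the tau-function, although it is an analogue of $\log\tau$.

Let $\A$ be the ring of formal power series in all the times, and let the
coefficients in (\ref{series}) belong to $\A$. We put $k=\Psi^0$ and write the
inverse series as
\be
\l=p(k)=k-\sum_{n\ge0}f_nk^{-n-1},\qquad f_n\in\A .
\label{p}
\ee
In particular $f_0=\Psi^0_1$. We use the notation $\p^a_n=\p/\p t^a_n$ and
$$
D_a(\mu)=\sum_{n\ge0}\mu^{-n-1}\p^a_n,\qquad
\{g,h\}=g_xh_y-g_yh_x,\qquad
\eps=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
To any $\Th\in\A$ we attach a matrix kernel and two series,
\begin{gather*}
K_{ab}(\mu,\nu)=\frac{\eps_{ab}}{\mu-\nu}+D_a(\mu)D_b(\nu)\Th,\\
S_1(\mu)=D_1(\mu)\Th-y,\qquad S_2(\mu)=D_2(\mu)\Th+x .
\end{gather*}
We call $\Th$ a \emph{tau-function} if, for some series $p$ of the form
(\ref{p}),
\be
\bigl(p(\mu)-p(\nu)\bigr)K_{ab}(\mu,\nu)=\{S_a(\mu),S_b(\nu)\},\qquad a,b=1,2.
\label{H}
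\ee
Both sides are power series in $\mu^{-1}$ and $\nu^{-1}$.

\begin{theorem}\label{Ptau}
The formulae
\be
\Psi^1_{n+1}=\p^2_n\Th,\qquad \Psi^2_{n+1}=-\p^1_n\Th\qquad(n\ge0),
\label{rel}
\ee
\be
p'(k)=\{S_1(k),S_2(k)\}
\label{pprime}
\ee
give a bijection between solutions of (\ref{gen}) and tau-functions modulo
additive constants. The series $p$ in (\ref{H}) is the inverse of $\Psi^0$.
\end{theorem}

For the proof we rewrite (\ref{gen}) in the variable $k$. Let
$M^a(k)=t^a(k)+\sum_{n\ge1}\Psi^a_nk^{-n}$, so that $\Psi^a=M^a(\Psi^0)$. Time
derivatives of $M^a$ and $p$ are taken at fixed $k$, and $\tilde\d$ is the
corresponding differential. Put $\omega=\tilde\d M^1\wedge\tilde\d M^2$. Since
$\d\l=p'\d k+\tilde\d p$, we have
\be
\Omega=\d k\wedge\omega=(\d\l-\tilde\d p)\wedge\frac{\omega}{p'}.
\label{Om}
\ee

\begin{lemma}\label{Lpoly}
Relation (\ref{gen}) holds if and only if all components of $\omega/p'$ belong
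to the ring $\A[p]$ of polynomials in $p(k)$.
\end{lemma}
\textbf{Proof} The components of $\omega/p'$ are the components of $\Omega$
containing $\d\l$, so the condition is necessary. If it holds, then $\Omega_-$
does not contain $\d\l$. This form is closed, because the projection commutes
with $\d$. Hence its coefficients do not depend on $\l$. They contain only
negative powers of $\l$, so they vanish. \qed

\noindent\textbf{Proof of Proposition \ref{Ptau}}
We first put (\ref{H}) in matrix form. Let the column $M=(M^1,M^2)^T$ be
related to $\Th$ by (\ref{rel}), and let $\Phi(k)=(M_x,M_y)=1+O(k^{-1})$. Then
$\Phi=\eps\,(S_x,S_y)$, where $S=(S_1,S_2)^T$. Since
$\eps\Phi^T\eps=-\mathrm{adj}\,\Phi$, the matrix of brackets in (\ref{H})
equals $-\eps^{-1}\Phi(\mu)\,\mathrm{adj}\,\Phi(\nu)$. Thus (\ref{H}) is
equivalent to
\be
\eps K(k,\nu)=\frac{\Phi(k)\,\mathrm{adj}\,\Phi(\nu)}{p(\nu)-p(k)}.
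\label{Szego}
\ee
Expand both sides in $\nu^{-1}$. The $b$-th column of the left side becomes
$D_b(\nu)M(k)$. On the right side the columns of all the coefficients lie in
$\Phi\,\A[p]^2$, because
$(p(\nu)-p(k))^{-1}=\sum_{n\ge0}p(k)^np(\nu)^{-n-1}$.

Let $\Th$ be a tau-function. Multiplying (\ref{Szego}) by $\nu-k$ and putting
$\nu=k$, we get $\det\Phi=p'$, which is (\ref{pprime}). The expansion shows
that $\p_\tau M=\Phi V_\tau$ with $V_\tau\in\A[p]^2$ for every time $\tau$. So
$\omega(\p_\tau,\p_{\tau'})/p'=\det(V_\tau,V_{\tau'})$, and Lemma \ref{Lpoly}
gives (\ref{gen}).

Conversely, assume (\ref{gen}). By Lemma \ref{Lpoly} every component of
$\omega$ is the $k$-derivative of a polynomial in $p$. Hence the coefficient
$\res\omega$ of $k^{-1}$ vanishes:
\be
\res\omega=\tilde\d\sum_{n\ge0}
\bigl(\Psi^1_{n+1}\d t^2_n-\Psi^2_{n+1}\d t^1_n\bigr)=0 .
\label{closed}
\ee
So (\ref{rel}) defines $\Th$ up to a constant. The polynomial
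$\omega(\p_x,\p_y)/p'=\det\Phi/p'$ has the form $1+O(k^{-1})$, and therefore
$\det\Phi=p'$. Cramer's rule now gives
$$
\p_\tau M=\frac{\omega(\p_\tau,\p_y)}{p'}M_x+\frac{\omega(\p_x,\p_\tau)}{p'}M_y
\in\Phi\,\A[p]^2 .
$$
Thus the coefficients of both sides of (\ref{Szego}) have their columns in
$\Phi\,\A[p]^2$.

Each side also differs from $(\nu-k)^{-1}$ by a series in strictly negative
powers of $k$ and $\nu$. For the left side this is the definition of $K$. The
right side is $\Gamma/(\nu-k)$, where $\Gamma$ is a matrix power series in
$k^{-1},\nu^{-1}$ equal to $1$ at $\nu=k$. So $\Gamma-1$ is divisible by
$k^{-1}-\nu^{-1}=(\nu-k)/(k\nu)$, as required. Finally, the leading term of a
nonzero element of $\Phi\,\A[p]^2$ contains a nonnegative power of $k$. Hence
the two sides of (\ref{Szego}) coincide. \qed

Let us write out the differential equations contained in (\ref{H}). Put
$s=\mu^{-1}$, $r=\nu^{-1}$ and
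$$
h^{ab}_{mn}=\p^a_m\p^b_n\Th,\qquad
E^{ab}_{mn}=h^{ab}_{m,n+1}-h^{ab}_{m+1,n}+\{\p^a_m\Th,\p^b_n\Th\}.
$$
With sums over $m,n\ge0$, the definitions give
\be
\begin{aligned}
B_{ab}:=(\mu-\nu)K_{ab}&=\eps_{ab}+(r-s)\sum h^{ab}_{mn}s^mr^n,\\
\{S_a(\mu),S_b(\nu)\}&=B_{ab}+sr\sum E^{ab}_{mn}s^mr^n,\\
\frac{p(\mu)-p(\nu)}{\mu-\nu}&=1+sr\sum f_{m+n}s^mr^n .
\end{aligned}
\label{expand}
\ee
Therefore (\ref{H}) is the system of \emph{Hirota equations}
\be
E^{ab}_{mn}=\eps_{ab}f_{m+n}+\sum_{i=0}^m\sum_{j=0}^n
f_{m+n-i-j}\bigl(h^{ab}_{i,j-1}-h^{ab}_{i-1,j}\bigr),
\label{Hmn}
\ee
where $h$ with a negative index is zero. The equations with $(a,b)=(1,2)$
express the $f_n$ recursively as polynomials in the second derivatives of
$\Th$. After this elimination (\ref{Hmn}) is a polynomial system of second
order for $\Th$ alone. The first equation, $E^{12}_{00}=f_0$, is (\ref{D1}),
and (\ref{Lax}) shows that every tau-function also satisfies (\ref{D2}).

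\subsection{Five-point identity}

Both $p$ and the bracket can be eliminated from (\ref{H}). For variables
$\mu_i$ and vectors $\xi_i\in\C^2$ put
$$
\kappa_{ij}=\xi_i^TK(\mu_i,\mu_j)\xi_j=\kappa_{ji},\qquad
\beta_{ij}=\{\xi_i^TS(\mu_i),\xi_j^TS(\mu_j)\}=-\beta_{ji}.
$$

\begin{theorem}\label{Ppentad}
For $\Th\in\A$ the following conditions are equivalent.

{\rm(i)} $\Th$ is a tau-function.

{\rm(ii)} For all $\xi_1,\dots,\xi_5$,
\be
\sum\mathrm{sgn}(i_1,\dots,i_5)\,
\kappa_{i_1i_2}\kappa_{i_2i_3}\kappa_{i_3i_4}\kappa_{i_4i_5}\kappa_{i_5i_1}=0,
\label{pentad}
\ee
where the sum runs over the permutations of $1,\dots,5$.

{\rm(iii)} For all $\xi_1,\xi_2,\xi_3$,
\be
\beta_{12}\kappa_{23}\kappa_{31}+\beta_{23}\kappa_{31}\kappa_{12}
+\beta_{31}\kappa_{12}\kappa_{23}=0 .
\label{three}
\ee
\end{theorem}
The symmetries of a pentagon are even permutations, so (\ref{pentad}) consists
of twelve distinct terms, each taken ten times. This polynomial is Kelley's
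pentad, known in factor analysis as a relation between the off-diagonal entries
of a symmetric matrix of rank two (see \cite{DSS}).

\medskip\noindent
\textbf{Proof} (i)$\Rightarrow$(ii). By (\ref{H}),
$\kappa_{ij}=\det(\phi_i,\phi_j)/(p_i-p_j)$, where $p_i=p(\mu_i)$ and $\phi_i$
is the gradient of $\xi_i^TS(\mu_i)$ in $x,y$. It suffices to check
(\ref{pentad}) for generic complex $p_i$ and $\phi_i$. The identity is not
affected by rescalings $\kappa_{ij}\to a_ia_j\kappa_{ij}$, so we take
$\phi_i=(1,q_i)$. Generic $q_i$ can be written as
$$
q_i=c_0+\frac{c_1}{p_i-e_1}+\frac{c_2}{p_i-e_2}.
$$
Indeed, the Jacobian in the five parameters is generically nonzero, since a
nontrivial combination of $1$, $(p-e_a)^{-1}$, $(p-e_a)^{-2}$ has at most four
zeros. Then $\kappa_{ij}=\sum_{a=1,2}c_a(p_i-e_a)^{-1}(p_j-e_a)^{-1}$, and a
rescaling gives $\kappa_{ij}=1+\eta_i\eta_j$. The left side of (\ref{pentad})
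is now an alternating polynomial in $\eta_1,\dots,\eta_5$ of degree at most two
in each variable. Being divisible by the Vandermonde determinant, it is zero.

(ii)$\Rightarrow$(iii). Take $\xi_4=(1,0)^T$, $\xi_5=(0,1)^T$, multiply
(\ref{pentad}) by $\mu_4-\mu_5$, and put $\mu_4=\mu_5=\nu$. Only the pentagons
with the edge $45$ survive, and we get
$$
\sum\mathrm{sgn}(i,j,l)\,\kappa_{ij}\kappa_{jl}\kappa_{l4}\kappa_{i5}=0,
$$
with the sum over the permutations of $1,2,3$. As $\nu\to\infty$, we have
$\nu\kappa_{l4}\to\xi_l^TS_x(\mu_l)$ and $\nu\kappa_{i5}\to\xi_i^TS_y(\mu_i)$.
So the coefficient of $\nu^{-2}$ is (\ref{three}).

(iii)$\Rightarrow$(i). Regard the $\xi_i$ as indeterminates, so that
$\kappa_{ij}\ne0$. Multiplying (\ref{three}) by $\mu_1-\mu_2$ and putting
$\mu_1=\mu_2$, we find $\beta_{23}/\kappa_{23}=\beta_{13}/\kappa_{13}$. Thus
$\beta_{13}/\kappa_{13}$ does not depend on $\xi_1$, and by antisymmetry it
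does not depend on $\xi_3$. In other words,
$\{S_a(\mu),S_b(\nu)\}=\gamma(\mu,\nu)K_{ab}(\mu,\nu)$ with one scalar
$\gamma$. The series $B_{12}$ is invertible, so (\ref{expand}) gives
$\gamma=\mu-\nu+g(s,r)$, where $g$ is a power series with $g(s,s)=0$. Now
(\ref{three}) reads $g(s_1,s_2)+g(s_2,s_3)+g(s_3,s_1)=0$. Putting $s_3=0$ and
using $g(s,s)=0$, we obtain $g(s,r)=g(s,0)-g(r,0)$. Hence (\ref{H}) holds with
$p(\mu)=\mu+g(s,0)$. \qed

\section{Dressing scheme}

Let $\mathbf G=(G^0,G^1,G^2)$ be a holomorphic map with unit Jacobian, defined
in a domain $U\subset\C^3$ with coordinates $\zeta^0,\zeta^1,\zeta^2$. We take
the Riemann problem of \cite{BDM} in the form
\be
\mathbf\Psi=\mathbf G(\mathbf Z),\qquad R<|\l|<2R.
\label{RH}
\ee
Here $\mathbf Z$ is holomorphic for $|\l|<2R$, while $\Psi^0-\l$ and
$\Psi^a-t^a(\Psi^0)$ extend holomorphically to $|\l|>R$ and vanish at infinity.
A \emph{generating form} of $\mathbf G$ (compare \cite{LM}) is a holomorphic
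one-form $\sigma$ in $U$ such that
\be
\d\sigma=G^1\d G^2\wedge\d G^0-\zeta^1\d\zeta^2\wedge\d\zeta^0 .
\label{sigma}
\ee
The right side is closed because $\mathbf G$ preserves volume.

For the dispersionless KP and heavenly hierarchies, Bogdanov and Konopelchenko
\cite{BK04,BK05} expressed the tau-function through the action of a
$\bar\p$-problem. The following formula plays the same role for (\ref{RH}).

\begin{theorem}\label{Paction}
Let a solution of (\ref{RH}) depend holomorphically on finitely many times, the
others being zero, and let $\sigma$ be a generating form. Then (\ref{gen})
holds in these times, and the function
\be
\Th=\frac1{2\pi\mathrm i}\oint_{|\l|=3R/2}
\Bigl(\mathbf Z^*\sigma-t^1(\Psi^0)\,\Psi^2\,\d\Psi^0\Bigr)+\mathrm{const}
\label{action}
\ee
satisfies (\ref{rel}) for each of them.
\end{theorem}
\textbf{Proof} As in \cite{BDM}, we have
$\Omega=\d Z^0\wedge\d Z^1\wedge\d Z^2$ in the annulus. So the components of
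$\Omega$ are entire functions of polynomial growth, and (\ref{gen}) follows.
For a time $\tau$, Cartan's formula and (\ref{sigma}) give
$$
\p_\tau\oint\mathbf Z^*\sigma
=\oint\d\sigma(\mathbf Z_\tau,\mathbf Z_\l)\,\d\l
=\oint\Psi^1\bigl(\Psi^2_\tau\Psi^0_\l-\Psi^2_\l\Psi^0_\tau\bigr)\d\l ,
$$
because the similar integral with $\mathbf Z$ in place of $\mathbf\Psi$
vanishes by Cauchy's theorem. Enlarge the contour and pass to the variable $k$.
The last integral becomes $2\pi\mathrm i\res(M^1\p_\tau M^2)$. In the same way,
the second term in (\ref{action}) contributes $-\sum_nt^1_n\Psi^2_{n+1}$. Hence
$$
\tilde\d\Th=\res\bigl(M^1\tilde\d M^2\bigr)-\tilde\d\sum_nt^1_n\Psi^2_{n+1}
=\sum_n\bigl(\Psi^1_{n+1}\d t^2_n-\Psi^2_{n+1}\d t^1_n\bigr).
$$
\qed

We turn to solvability. The \emph{Cauchy data} of $\Th$ are the restrictions of
$\Th$ and of all $\p^a_n\Th$, $n\ge1$, to the $(x,y)$-plane. We call them
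convergent if the restrictions of $\Th$ and $D_a(k)\Th$ converge near
$(k^{-1},x,y)=0$. Let $T_\rho$ be the Banach space of times with the norm
$\sum|t^a_n|\rho^n$. We call $\Th$ \emph{convergent} if it is the Taylor series
of a holomorphic function near the origin of some $T_\rho$.

\begin{theorem}\label{PCauchy}
Arbitrary formal Cauchy data belong to exactly one tau-function. It is
convergent if and only if the data are convergent. In this case let
$\mathbf G(\l,x,y)$ be the restriction of $\mathbf\Psi$ to the $(x,y)$-plane.
For suitable $R,\rho$ and all small $t\in T_\rho$, problem (\ref{RH}) has a
unique solution with $\mathbf Z$ close to $(\l,0,0)$, and $\Th$ is given by
(\ref{action}).
\end{theorem}

The formal part of the proof rests on two lemmas. We state them also for finite
parts of the hierarchy, as needed in Section \ref{Sfinite}. For
$2\le N\le\infty$ let $H_N$ be the system (\ref{Hmn}) with $m,n<N$ and with the
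$f_n$ eliminated. It involves only the times $t^a_n$ with $n\le N$. Let $H_1$
be the fourth order equation (\ref{D1}), (\ref{D2}). For $N\ge2$ the linear
part of $H_N$ is
\be
\begin{gathered}
\p^a_m\p^a_{n+1}\delta=\p^a_{m+1}\p^a_n\delta\qquad(0\le m,n<N),\\
\bigl(\p^1_{m-1}\p^2_{n+1}-2\p^1_m\p^2_n+\p^1_{m+1}\p^2_{n-1}\bigr)\delta=0
\qquad(1\le m,n<N).
\end{gathered}
\label{lin}
\ee
For $N=1$ it is $(\p^1_0\p^2_1-\p^1_1\p^2_0)^2\delta=0$. We denote these linear
systems by $L_N$, and we grade $\A$ by $\deg t^a_n=n+1$.

\begin{lemma}\label{Ldeg}
If two formal solutions of $H_N$ agree in degrees below $q$, then the part of
degree $q$ of their difference solves $L_N$.
\end{lemma}
\textbf{Proof} Give the derivative $\p^{a_1}_{n_1}\cdots\p^{a_d}_{n_d}\Th$ the
weight $\sum_i(n_i+1)-1$, and give $f_n$ the weight $n+2$. The equations of
$H_N$ and all their derivatives are homogeneous. They contain only derivatives
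of order $d\ge2$, whose weights are positive. Evaluate such an equation of
weight $q-1$ at $t=0$. Its nonlinear terms involve only Taylor coefficients of
degree below $q$, so they cancel in the difference. \qed

We say that a derivative has \emph{type} $(i,j;u,v)$ if it consists of $i$
operators $\p^1_m$ whose lower indices sum to $u$, and $j$ operators $\p^2_n$
whose lower indices sum to $v$. For the times of $H_N$ we have $0\le u\le iN$
and $0\le v\le jN$, with $0\cdot\infty=0$.

\begin{lemma}\label{Llin}
A series $\delta$ solves $L_N$ if and only if its derivatives at the origin
depend only on the type and, for fixed $i$, $j$ and $\ell=u+v$, form an affine
function of $u$. A solution of $L_\infty$ is determined by its Cauchy data.
\end{lemma}
\textbf{Proof} The first equations in (\ref{lin}) transfer a unit between two
lower indices with the same upper index. Such moves reduce any set of indices
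to the balanced set with the same sum, in which indices differ by at most one.
So these equations say exactly that a derivative depends only on its type. For
$N=1$ this is automatic.

The remaining equations, differentiated at the origin, say that second
differences in $u$ vanish at fixed $i,j,\ell$. Every centre $(u,v)$ with
$0<u<iN$, $0<v<jN$ occurs. Indeed, for $N\ge2$ each of the two balanced sets
contains an index strictly between $0$ and $N$. For $N=1$ the derivative
contains the factor $\p^1_0\p^1_1\p^2_0\p^2_1$.

Finally, the Cauchy data give the values on all types with $u=0$ or $v=0$. For
$N=\infty$ these are the ends of the range of $u$. \qed

\noindent\textbf{Proof of Proposition \ref{PCauchy}}
Uniqueness follows by applying Lemmas \ref{Ldeg} and \ref{Llin} to the lowest
part of the difference of two tau-functions. If $\Th$ is convergent, Cauchy's
inequalities give $|\p^a_n\Th|\le C\rho^n$ near the origin, so its data are
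convergent.

Now let convergent data be given. They define $M^a(k,x,y)$ by (\ref{rel}). The
coefficient of $k^{-1}$ in $\{M^1,M^2\}$ is $\Th_{yx}-\Th_{xy}=0$. So
$p'=\{M^1,M^2\}$ has a convergent solution of the form (\ref{p}). Let
$G^0(\l,x,y)$ be its inverse, and put $G^a=M^a(G^0,x,y)$. The Jacobian of
$\mathbf G$ is $\{M^1,M^2\}/p'=1$. For large $R$ and small $c$, the map
$\mathbf G-(\l,x,y)$ is holomorphic in
$$
U=\{|\l|>R/2,\ |x|<c,\ |y|<c\}
$$
and vanishes at $\l=\infty$. The two-form in (\ref{sigma}) restricts to zero on
the curve $x=y=0$. So the homotopy formula for the radial contraction of
$(x,y)$ provides a generating form $\sigma$ in $U$.

Let $W=W_+\oplus W_-$ be the Banach algebra of Laurent series
$g=\sum g_n\l^n$ with the norm
$$
\|g\|=\sum_n|g_n|\max\bigl(R^n,(2R)^n\bigr).
$$
The map $\mathbf Z\mapsto\mathbf G(\mathbf Z)$ from $W_+^3$ to $W^3$ is
holomorphic near $\mathbf Z_0=(\l,0,0)$. Indeed, Cauchy's inequalities on a
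slightly larger annulus show that the $W$-norms of the Taylor coefficients of
$\mathbf G$ at $(\l,0,0)$ grow at most geometrically. Choose
$\rho>\|G^0(\mathbf Z_0)\|$. Problem (\ref{RH}) becomes the holomorphic system
\be
\bigl(G^0(\mathbf Z)-\l\bigr)_+=0,\qquad
\bigl(G^a(\mathbf Z)-t^a(G^0(\mathbf Z))\bigr)_+=0
\label{IFT}
\ee
on a neighbourhood of $(\mathbf Z_0,0)$ in $W_+^3\times T_\rho$, and this point
is a solution. The derivative in $\mathbf Z$ at this point is
$\eta\mapsto(\mathbf G'\eta)_+$, where $\mathbf G'$ is the Jacobian matrix at
$(\l,0,0)$. The entries of $\mathbf G'-1$ lie in $W_-$. Since
$\det\mathbf G'=1$, so do those of $(\mathbf G')^{-1}-1$. Hence the derivative
has the bounded inverse $\eta\mapsto((\mathbf G')^{-1}\eta)_+$. The implicit
function theorem gives a unique solution $\mathbf Z(t)$ near $\mathbf Z_0$, and
it is holomorphic in $t$.

Formula (\ref{action}) now defines a holomorphic function near the origin of
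$T_\rho$. Apply Proposition \ref{Paction} to every finite set of times. By
Proposition \ref{Ptau}, the Taylor series of this function is a tau-function.
On the $(x,y)$-plane the solution of (\ref{IFT}) is $\mathbf Z=(\l,x,y)$. So,
with a suitable constant, $\Th$ has the prescribed data.

It remains to treat formal data. They are the coefficients of certain monomials
of $\Th$. Keeping only the monomials of degree at most $q$, we obtain
polynomial data and hence a tau-function $\Th_q$. By Lemmas \ref{Ldeg} and
\ref{Llin}, $\Th_q$ and $\Th_{q+1}$ agree in degrees at most $q$. Each Taylor
coefficient of (\ref{Hmn}) involves finitely many coefficients of $\Th$, so the
limit of the $\Th_q$ is the required tau-function. \qed

\subsection{An example}

To illustrate (\ref{action}), take a holomorphic function $\chi(X,Y)$ and the
shear
$$
\mathbf G(\zeta^0,X,Y)=(\zeta^0+\chi_X,\,X,\,Y),\qquad
\sigma=(\chi-X\chi_X)\,\d Y .
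$$
Keep the four times $x,y,z,w$, and put $X=x-\l z$, $Y=y+\l w$. We assume that
$(X,Y)$ stays in the domain of $\chi$ for $R<|\l|<2R$. Then (\ref{RH}) is
solved by
$$
\mathbf Z=(\l-(\chi_X)_+,X,Y),\qquad \mathbf\Psi=(\l+(\chi_X)_-,X,Y).
$$
Integration by parts gives
$\oint(x-z\Psi^0)Y\,\d\Psi^0=-\oint X\chi_X\,\d Y$, so that
$$
\Th=\frac w{2\pi\mathrm i}\oint\chi(X,Y)\,\d\l,\qquad
f=\frac1{2\pi\mathrm i}\oint\chi_X(X,Y)\,\d\l .
$$
This can be checked directly. Both functions depend on $x,y$ only through
$wx+zy$, so the nonlinear terms in (\ref{D1}), (\ref{D2}) vanish. Moreover
$\Th_x=wf$, $\Th_y=zf$, $wf_w+zf_z=-f$ and $f_{xw}+f_{yz}=0$, which gives both
equations. For $\chi=-1/(XY)$, with only the zero of $X$ inside the contour, we
get $\Th=w/(wx+zy)$ and $f=-w/(wx+zy)^2$.

\section{Finite parts of the hierarchy}\label{Sfinite}

Setting $t^a_n=0$ for $n>N$ in a tau-function gives a solution of $H_N$. After
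the Dunajski equation, the first of these systems is $H_2$. Since
$E^{ab}_{mn}=-E^{ba}_{nm}$, it consists of three equations in six variables:
\begin{gather*}
\p^1_2\Th_x-\Th_{zz}-\{\Th_x,\Th_z\}=f\Th_{xx},\\
\p^2_2\Th_y-\Th_{ww}+\{\Th_y,\Th_w\}=f\Th_{yy},\\
\p^2_2\Th_x+\p^1_2\Th_y+2\Th_{zw}+\{\Th_x,\Th_w\}-\{\Th_y,\Th_z\}=2f\Th_{xy},
\end{gather*}
where $f$ stands for the left side of (\ref{D1}). We note, without using it,
that the symbols of (\ref{lin}) are the quadrics defining a K3 carpet
\cite{ES}. This is a double structure on a rational normal scroll, in agreement
with the scroll structures of \cite{FK}.

Analytic metrics defined by $H_1$ have a twistor description \cite{Dun}, and so
do finite parts of the heavenly hierarchy \cite{DM}. The next statement
concerns the potential itself and its dependence on all the higher times. The
coordinates in the last step of the proof are the usual twistor coordinates
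near $\l=\infty$.

\begin{theorem}\label{Pext}
Let $1\le N<\infty$, and let $\Pi$ be the coordinate plane of $t^1_N,t^2_N$.
Every formal solution $\theta$ of $H_N$ is the restriction of a tau-function
$\Th$. The series
\be
\p^a_n\Th|_\Pi\quad(a=1,2,\ n>N),\qquad \p^1_{N-1}\p^2_{N+1}\Th|_\Pi
\label{extra}
\ee
may be prescribed arbitrarily, and they determine the extension. If $\theta$
converges and the series (\ref{extra}) are zero, then $\Th$ is convergent. In
particular, every holomorphic germ of a solution of (\ref{D1}), (\ref{D2}) at
the origin is given by (\ref{action}).
\end{theorem}
\textbf{Proof} \emph{The linear problem.} We claim that a solution of $L_N$ and
arbitrary series (\ref{extra}) belong to exactly one solution of $L_\infty$.
Use Lemma \ref{Llin} and fix $i,j,\ell$. If $ij=0$ or $\ell=0$, there is at
most one type. Its value is given by the solution of $L_N$ when
$\ell\le(i+j)N$, and by (\ref{extra}) otherwise. If $i,j,\ell\ge1$, we must
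determine an affine function of $u\in[0,\ell]$. There are three cases.
\begin{itemize}
\item If $\ell<(i+j)N$, the solution of $L_N$ gives an affine function on the
range $\max(0,\ell-jN)\le u\le\min(iN,\ell)$, which has at least two points.
\item If $\ell=(i+j)N$, it gives the value at $u=iN$. The last series in
(\ref{extra}) gives the value at $u=iN-1$.
\item If $\ell>(i+j)N$, the other series in (\ref{extra}) give the values at
the two distinct points $u=iN$ and $u=\ell-jN$.
\end{itemize}
Each prescribed value has been used exactly once, so the claim follows. The
correspondence preserves degrees.

\emph{Formal extension.} Suppose that a tau-function $\Th$ has the prescribed
coefficients in degrees below $q$; for $q=0$ take $\Th=0$. By Lemma \ref{Ldeg},
the difference between $\theta$ and the restriction of $\Th$ solves $L_N$ in
degree $q$. So there is a solution $\delta$ of $L_\infty$, homogeneous of
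degree $q$, such that $\Th+\delta$ has the prescribed coefficients in degree
$q$ as well. By Proposition \ref{PCauchy} there is a tau-function with the
Cauchy data of $\Th+\delta$. By Lemmas \ref{Ldeg} and \ref{Llin}, it agrees
with $\Th+\delta$ in degrees at most $q$. Induction on $q$ gives the extension.
Uniqueness follows from Lemma \ref{Ldeg} and the linear claim.

\emph{Convergence of $\Omega$.} Let $\theta$ converge and let the series
(\ref{extra}) vanish. From now on $t^a_n=0$ for $n>N$, and $\mathcal O$ is the
ring of convergent series in the remaining times. It contains $h^{ab}_{mn}$ for
$m,n\le N$. By (\ref{Hmn}) it also contains $f_0,\dots,f_{2N-2}$.

Consider the components of $\Omega$ with two arguments among $\p_\l,\p_x,\p_y$
and the third equal to $\p^a_n$, $n\le N$. They are polynomials in $\l$. We
compute them from (\ref{Om}), using $\p^a_nM^b=\delta_{ab}k^n+O(k^{-1})$. Only
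$\Phi$, $p$ and $\tilde\d p$ modulo $k^{-N-1}$ contribute. These involve only
$h^{ab}_{m0}$, $f_m$ and $\tilde\d f_m$ with $m\le N-1$, so the components lie
in $\mathcal O[\l]$. The form $\Omega$ is decomposable and
$\Omega(\p_\l,\p_x,\p_y)=1$, so its other components are minors formed from
these. Thus all components of $\Omega$ lie in $\mathcal O[\l]$.

\emph{Convergence on $\Pi$.} On $\Pi$ the series $M^a$ are Laurent polynomials
in $k$ with convergent coefficients. Hence so is $\omega(\p^1_N,\p^2_N)$. Put
$$
Q(\l)=\int_0^\l\Omega(\p_\l,\p^1_N,\p^2_N)\,\d\l=\frac{\l^{2N+1}}{2N+1}+\cdots .
$$
By (\ref{Om}), $\p_kQ(p(k))=\omega(\p^1_N,\p^2_N)$. So on $\Pi$ the series
$\Lambda(k)=Q(p(k))$ is a Laurent polynomial, and its coefficients at nonzero
powers of $k$ converge. Its constant term is a polynomial in the coefficients
of $Q$ and in $f_0,\dots,f_{2N-1}$. Take equation (\ref{Hmn}) with
$(a,b)=(1,2)$ and $(m,n)=(N-1,N)$. Since $h^{12}_{N-1,N+1}$ vanishes on $\Pi$,
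it shows that $f_{2N-1}$ converges there. So all the coefficients of $\Lambda$
converge.

The series $g=p/k$ satisfies $k^{-2N-1}\bigl(Q(kg)-\Lambda(k)\bigr)=0$. This
equation is holomorphic in $(g,k^{-1},t^1_N,t^2_N)$, and at $k^{-1}=0$ it
reduces to $g^{2N+1}=1$. The root $g=1$ is simple, so $g$ converges on $\Pi$ by
the implicit function theorem.

\emph{Convergence in the other times.} Put $s=\l^{-1}$ and
$$
\mathbf I=(I^0,I^1,I^2)=
\Bigl(\frac1{\Psi^0},\ \frac{\Psi^1}{(\Psi^0)^N},\ \frac{\Psi^2}{(\Psi^0)^N}\Bigr).
$$
These are formal power series in $s$ and the times, with $I^0=s+O(s^3)$ and
$I^a=t^a_N+O(s)$. We have just shown that they converge when $t^a_n=0$ for all
$n<N$. Further,
$$
\d I^0\wedge\d I^1\wedge\d I^2=-(I^0/s)^{2N+2}\,s^{2N+2}\Omega .
$$
In the coordinates $(s,t)$ the components of $s^{2N+2}\Omega$ lie in
$\mathcal O[s,s^{-1}]$. The last formula shows that they contain no negative
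powers of $s$, so they are holomorphic. The Jacobian of $\mathbf I$ in
$(s,t^1_N,t^2_N)$ equals $1$ at the origin. Hence, by Cramer's rule,
$$
\p^a_n\mathbf I=\bigl(c^0_{an}\p_s+c^1_{an}\p^1_N+c^2_{an}\p^2_N\bigr)\mathbf I,
\qquad n<N.
$$
The $c^i_{an}$ are ratios of components of $s^{2N+2}\Omega$ with nonvanishing
denominator, so they are holomorphic. Apply the Cauchy-Kovalevskaya theorem,
together with the uniqueness of formal solutions, to the times $t^a_n$, $n<N$,
one after another. It follows that $\mathbf I$ converges.

Restricting $\mathbf I$ to the $(x,y)$-plane, we see that the Cauchy data of
$\Th$ are convergent. Proposition \ref{PCauchy} completes the proof. \qed

\subsection{Related hierarchies}

For $\Psi^0=\l$ all the $f_n$ vanish, and (\ref{Hmn}) becomes $E^{ab}_{mn}=0$.
This is the second heavenly hierarchy \cite{T89,T90}.

Next, suppose that $\Th=\sum_{n\ge1}nt^2_n\,\p^1_{n-1}\mathcal F$ up to terms
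of second order in the times $t^2_n$, where $\mathcal F$ depends only on the
times $t^1_n$. When all $t^2_n$ vanish, we have
$\{S_1(\mu),S_2(\nu)\}=\p_xS_2(\nu)=p'(\nu)$. The $(1,2)$ entry of (\ref{H})
then reads
$$
\frac1{\mu-\nu}-\p_\nu D_1(\mu)D_1(\nu)\mathcal F=\frac{p'(\nu)}{p(\mu)-p(\nu)}.
$$
Integration in $\nu$ gives
$$
p(\mu)-p(\nu)=(\mu-\nu)\exp\bigl(D_1(\mu)D_1(\nu)\mathcal F\bigr).
$$
This is the Hirota equation of the dispersionless KP hierarchy \cite{TT} in the
times $T_n=t^1_{n-1}/n$.

Finally, consider the unreduced hierarchy $((\det J)^{-1}\Omega)_-=0$ of
\cite{BDM,B09}. A solution of it has a potential (\ref{rel}) only if
$\det J=1$. Indeed, by (\ref{Om}), $\omega(\p^1_n,\p_y)=p'P_n(p)\det J$, where
$P_n$ is a monic polynomial of degree $n$. If a potential exists, then
$\res\omega=0$, as in (\ref{closed}). So the coefficient of $\l^{-1}$ in
$P_n(\l)\det J$ vanishes for every $n\ge0$. Since $\det J=1+O(\l^{-1})$, this
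gives $\det J=1$. Thus the Dunajski hierarchy consists exactly of those
solutions of the unreduced hierarchy which have a potential (\ref{rel}).

\end{document}
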